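# Motivic Chow series by Laurent expansion and Gaussian elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elizondo and Kimura proved two product formulas for motivic Chow series modulo $\mathbb A^1$-homotopy, one for torus actions and one for divisors on a product. We deduce both from a single fixed-point lemma, which we prove by expanding a rational function in a Laurent series. For divisors on a product, the required group action comes from one step of Gaussian elimination. The proofs of the two formulas cite no slice or quotient theorem, use no Picard scheme, and need no pull-back maps between Chow varieties.

## 1. Statements and background

Let $k$ be an algebraically closed field of characteristic zero. A *variety* is a reduced separated $k$-scheme of finite type. Classes of varieties are taken in
$$R=K_0(\mathrm{Var}_k)/([\mathbb A^1]-1),$$
so $[\mathbb G_m]=0$. An identity over $R$ implies the same identity for Chow motives modulo $\mathbb A^1$-homotopy and for Euler characteristics.

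For a projective variety $X$, let $C_p(X)$ be the Chow variety of effective $p$-cycles. Its connected components $C_\alpha$ are indexed by a monoid $B_p(X)$. For a locally closed subset $P\subset C_p(X)$, put
$$\langle P\rangle=\sum_{\alpha\in B_p(X)}[P\cap C_\alpha]\,t^\alpha\in R[[B_p(X)]].$$
The *motivic Chow series* is $MC_p(X)=\langle C_p(X)\rangle$. A series is *rational* if its product with some polynomial of constant term $1$ is a polynomial.

The main results of [EK] are its Theorems 4.3 and 3.8, stated here as Theorems A and B.

**Theorem A (torus formula).** *Let a torus $T$ act on a projective variety $X$. Then $X$ has a finite partition into $T$-stable locally closed subvarieties*
$$X_i\cong Q_i\times T/H_i,$$
*with $T$ acting on the second factor. Fix any such partition, with projections $\pi_i:X_i\to Q_i$. Let $P_i\subset C_p(X)$ be the set of cycles pulled back from $Q_i$, that is, the effective $p$-cycles $\sum_j n_j\overline{\pi_i^{-1}(W_j)}$ with each $W_j\subset Q_i$ closed and irreducible. Then each $P_i$ is locally closed, and*
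$$MC_p(X)=\prod_i\langle P_i\rangle .$$

Here $X$ may be singular or reducible, the action need not be linear, and the groups $H_i$ may be disconnected.

The factor $\langle P_i\rangle$ is the series written $MC_p(\pi_i^*Q_i\to X)$ in [EK]. There it is defined by cutting the Chow variety of $Q_i$ into pieces on which pull-back is a morphism, and adding the classes of their images in each $C_\alpha$. Pull-back is injective on cycles, so for any choice of pieces these images partition $P_i$. The sum is therefore $[P_i\cap C_\alpha]$.

**Theorem B (Picard product formula).** *Let $X,Y$ be smooth connected projective varieties of dimensions $n,m$.*

1. *Suppose that $\operatorname{Pic}X\times\operatorname{Pic}Y\to\operatorname{Pic}(X\times Y)$ is bijective. Then $\sigma(D_1,D_2)=D_1\times Y+X\times D_2$ induces an isomorphism $B_{n-1}(X)\times B_{m-1}(Y)\cong B_{n+m-1}(X\times Y)$, and under this identification*
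$$MC_{n+m-1}(X\times Y)=MC_{n-1}(X)\,MC_{m-1}(Y).$$
2. *The hypothesis of (1) holds if and only if every morphism $\operatorname{Pic}^0X\to\operatorname{Pic}^0Y$ is constant.*

### Previous proofs

Counting torus-fixed cycles goes back to Lawson and Yau [LY]. Elizondo [E] and Elizondo and Lima-Filho [EL] used it to compute Euler characteristics of Chow varieties. Our proof of Theorem A keeps this strategy, as does the one in [EK].

The proof in [EK] invokes Thomason's generic slice theorem [T, Prop. 4.10], both on $X$ and on its Chow varieties. To construct the factors, it shows that flat pull-back is piecewise algebraic and that the result is independent of a completion of $Q_i$ [EK, Lemmas 2.6 and 2.8].

Hu [H], following Białynicki-Birula [BB], proves the underlying fixed-point identity by another route. He uses the existence of a generic quotient and of a rational point on its generic fibre. He applies the identity to Chow varieties of projective spaces, their products, and toric varieties.

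Theorem B(1) has a separate proof in [EK]. It uses the Picard scheme, a stratification over which the Abel–Jacobi map is a trivial projective bundle, and the Künneth formula. I know of no other proof of either theorem in full generality.

### What is new

The contribution is the proofs, which use no result of [EK].

* **The slice and quotient theorems are replaced by a direct computation.** The Laurent coefficients of $f(\lambda z)$ are eigenfunctions of the torus, and they give the slice (§3).
* **The pull-back constructions disappear.** The set $P_i$ is described inside $C_p(X)$ by closed and open conditions. Theorem A then follows from one bijection (§4).
* **Theorem B(1) becomes an application of the same lemma.** Although $X\times Y$ need not have a torus action, its space of divisors has a piecewise $\mathbb G_m$-action whose fixed points are the divisors $\sigma(D_1,D_2)$ (§5). This replaces the Picard scheme, the Abel–Jacobi stratification and the Künneth formula. It also proves the identification of monoids, which [EK] states without proof.

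Obtaining slices from eigenfunctions is a classical idea; see [Ke, CL] for recent treatments. The elimination step is the usual Schur complement. I have not seen it used to define an action on divisors.

## 2. Standard facts

**(F1) Bijections.** A bijective morphism of varieties $f:V\to W$ gives $[V]=[W]$. Indeed, over a suitable open subset of $W$, it is a dominant map of irreducible varieties. It has degree one because the characteristic is zero, so it is an isomorphism over a smaller nonempty open set. Remove that set and use Noetherian induction.

**(F2) Chow varieties** [Ko, §§I.3, I.6]. In each degree, $C_p(X)$ is a projective variety. Addition of cycles is a morphism. The cycles supported in a given closed subset of $X$ form a closed set. An algebraic group acting on $X$ acts algebraically on $C_p(X)$. A flat family of $p$-dimensional closed subschemes over a smooth curve defines a morphism from that curve to $C_p(X)$.

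Here we use the seminormal model of $C_p(X)$. It maps to the classical model by a finite bijection, which changes neither the connected components nor, by (F1), their classes.

**(F3) Divisors** [Ko, §§I.1, I.6]. For $V$ smooth, connected and projective, families of effective Cartier divisors on $V$ are represented by a scheme. Write $\operatorname{Div}V$ for its reduction. Up to a finite bijection this is $C_{\dim V-1}(V)$, so we may use it to compute the series.

**(F4) Seesaw** [M, §§5, 10]. Let $V$ be an irreducible projective variety and $S$ a variety. A line bundle on $S\times V$ is trivial if it is trivial on every $\{s\}\times V$ and on one $S\times\{v\}$.

## 3. The fixed-point lemma

**Lemma.** *Let a torus $T$ act on a variety $Z$. Then $Z$ has a finite partition into $T$-stable locally closed subvarieties of the form $Q\times T/H$. Consequently $[Z]=[Z^T]$ in $R$.*

*Proof.* By Noetherian induction, it suffices to find one nonempty stable open set of this form. The connected group $T$ preserves each irreducible component, so after deleting all but one of them we may assume that $Z$ is irreducible. Dividing by the kernel of the action, we may assume that $T=\mathbb G_m^r$ acts faithfully.

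Let $F=k(Z)$. Pull-back along the action, $f\mapsto f(\lambda z)$, embeds $F$ in
$$k(T\times Z)=F(\lambda_1,\dots,\lambda_r)\subset F((\lambda_1))\cdots((\lambda_r)).$$
Expand
$$f(\lambda z)=\sum_{w\in\mathbb Z^r}f_w(z)\,\lambda^w,\qquad f_w\in F. \tag{1}$$
For $c\in T$, the substitutions $z\mapsto cz$ and $\lambda\mapsto c\lambda$ have the same effect on the left side. Hence $f_w(cz)=c^wf_w(z)$. In other words, $f_w$ is an eigenfunction of weight $w$.

The weights of the nonzero eigenfunctions in $F$ form a subgroup $\Lambda\subset\mathbb Z^r$. Suppose $c^w=1$ for all $w\in\Lambda$. Then (1) gives $f(c\lambda z)=f(\lambda z)$ for every $f$, so $c$ acts trivially on $F$, hence on $Z$, and $c=1$. Thus $\operatorname{Hom}(\mathbb Z^r/\Lambda,k^*)$ is trivial. Since $k^*$ contains roots of unity of every order, $\Lambda=\mathbb Z^r$.

Choose nonzero eigenfunctions $h_1,\dots,h_r$ whose weights are the standard basis vectors. The open set $U$ on which they are all regular and invertible is stable, and $h=(h_1,\dots,h_r):U\to T$ is equivariant. So
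$$U\longrightarrow h^{-1}(1)\times T,\qquad u\longmapsto\big(h(u)^{-1}u,\ h(u)\big)$$
is an equivariant isomorphism, with inverse $(q,c)\mapsto cq$. This proves the first assertion.

The pieces with $H=T$ make up $Z^T$. Every other piece has a factor $\mathbb G_m$, so its class is zero. ∎

## 4. Proof of Theorem A

The Lemma gives a partition. Fix any one, say $X_1,\dots,X_N$, and write $C=C_p(X)$.

Since $T$ is connected, it preserves each $C_\alpha$, and a cycle is fixed exactly when all its irreducible components are stable. The generic point of a component $V$ lies in exactly one $X_i$. Then $V$ is stable if and only if $V\cap X_i=W\times T/H_i$ for some closed irreducible $W\subset Q_i$. Therefore:

> $P_i$ is the set of fixed cycles all of whose components have their generic point in $X_i$. Every fixed cycle is uniquely a sum $c_1+\dots+c_N$ with $c_i\in P_i$.

For a closed set $S\subset X$, let $C(S)\subset C$ be the closed set of cycles supported in $S$. The cycles having some component in $S$ form the set $C'(S)=(C(S)\setminus\{0\})+C$. This is closed too, since in each degree it is the image of a projective variety. Hence
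$$P_i=\big(C^T\cap C(\overline{X_i})\big)\setminus C'(\overline{X_i}\setminus X_i)$$
is locally closed.

For each $\alpha$, addition is thus a bijective morphism
$$\coprod_{\alpha_1+\dots+\alpha_N=\alpha}\ \prod_{i=1}^N(P_i\cap C_{\alpha_i})\longrightarrow C_\alpha^T.$$
The union is finite, since there are finitely many components of each degree. The class of the source is the coefficient of $t^\alpha$ in $\prod_i\langle P_i\rangle$. By (F1) and the Lemma, it equals $[C_\alpha^T]=[C_\alpha]$. ∎

## 5. Proof of Theorem B

Assume the hypothesis of (1). The map $\sigma:\operatorname{Div}X\times\operatorname{Div}Y\to\operatorname{Div}(X\times Y)$ is an injective additive morphism. Call the divisors in its image *split*.

The idea is to view an equation $s(u,v)$ of a divisor as a matrix with rows indexed by $X$ and columns indexed by $Y$. Split divisors correspond to matrices of rank one. Elimination at a nonzero entry writes $s$ as a rank-one matrix plus a remainder, and we let $\mathbb G_m$ scale the remainder.

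### Step 1. The action attached to a pivot

Fix $z=(x,y)\in X\times Y$, and let $U_z\subset\operatorname{Div}(X\times Y)$ be the open set of divisors that miss $z$. For $D\in U_z$ put
$$\rho(D,z)=\big(D|_{X\times y},\,D|_{x\times Y}\big),\qquad D_z=\sigma(\rho(D,z)).$$
If $D=\sigma(D_1,D_2)$, then $\rho(D,z)=(D_1,D_2)$. So $D$ is split exactly when $D=D_z$.

By hypothesis, $D$ is the divisor of a section $s$ of a line bundle $L\boxtimes M$. Define
$$s_z(u,v)=\frac{s(u,y)\,s(x,v)}{s(x,y)},\qquad \lambda*s=s_z+\lambda(s-s_z)\quad(\lambda\in k). \tag{2}$$
The fibres $L_x$ and $M_y$ cancel in the fraction, so $s_z$ is again a section of $L\boxtimes M$. It is the unique section with divisor $D_z$ that agrees with $s$ at $z$. Hence $\lambda*D=\operatorname{div}(\lambda*s)$ is independent of the choices made.

The sections $s$, $s_z$ and $\lambda*s$ agree on $X\times y$ and on $x\times Y$. It follows that $\lambda*D\in U_z$ and $(\lambda*s)_z=s_z$. Therefore
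$$\mu*(\lambda*D)=(\mu\lambda)*D,\qquad 1*D=D,\qquad 0*D=D_z .$$
Since $s$ and $\lambda*s$ have the same nonzero value at $z$, they have the same divisor only if they are equal. So $D$ is fixed by $\mathbb G_m$ exactly when $s=s_z$, that is, when $D$ is split.

To see that $*:\mathbb A^1\times U_z\to U_z$ is a morphism, take the universal divisor $\mathcal D$ on $U_z\times X\times Y$ and form $\mathcal D_z$ by the same restrictions. These two divisors are linearly equivalent on every fibre, and both miss $U_z\times z$. By (F4) they are cut out by sections $s,s_z$ of one line bundle. Multiply $s_z$ by a unit on $U_z$ so that it agrees with $s$ along $U_z\times z$. Then $s_z+\lambda(s-s_z)$ is nonzero on every fibre. It therefore defines a family of divisors over $\mathbb A^1\times U_z$, and the classifying morphism of this family is $*$.

### Step 2. Connected components

Let $E$ be a connected component of $\operatorname{Div}(X\times Y)$, and put
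$$I=\{(D,z)\in E\times(X\times Y):z\notin D\}.$$
The projection $I\to E$ is open and surjective with connected fibres, so $I$ is connected.

The morphism $\rho:I\to\operatorname{Div}X\times\operatorname{Div}Y$ lands in $\sigma^{-1}(E)$, because $\lambda\mapsto\lambda*D$ joins $D$ to $D_z$. Its image is all of $\sigma^{-1}(E)$, as one sees by taking $D$ split. Thus the open and closed set $\sigma^{-1}(E)$ is nonempty and connected. It is therefore a single product of components $E_1\times E_2$.

This proves that $\sigma$ induces an isomorphism of monoids. It also shows that the split divisors in $E$ form the closed set $E^{\rm sp}=\sigma(E_1\times E_2)$. By (F1), $[E^{\rm sp}]=[E_1][E_2]$.

### Step 3. Pivot at the first nonzero entry

Finitely many of the sets $U_z$ cover $E$. So there are points $x_1,\dots,x_a\in X$ and $y_1,\dots,y_b\in Y$ such that the matrix $\big(s(x_i,y_j)\big)$ is nonzero for every $D=\operatorname{div}s$ in $E$. Partition $E$ into locally closed sets $E_{ij}$ according to the position $(i,j)$ of the first nonzero entry, reading row by row.

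Let $D\in E_{ij}$ and $z=(x_i,y_j)$. At every earlier position $(i',j')$, the section $s_z$ vanishes along with $s$. Indeed, in (2) the factor $s(x_{i'},y_j)$ is zero if $i'<i$, and the factor $s(x_i,y_{j'})$ is zero if $i'=i$. Hence the $\mathbb G_m$-action with pivot $z$ preserves $E_{ij}$.

By Step 1 and the Lemma, $[E_{ij}]=[E_{ij}\cap E^{\rm sp}]$. Summing over $(i,j)$ gives
$$[E]=[E^{\rm sp}]=[E_1][E_2].$$
This is formula (1) of Theorem B, coefficient by coefficient.

### Part (2)

This part is classical, and it is the only part of the theorem that involves Picard varieties. The map $\operatorname{Pic}X\times\operatorname{Pic}Y\to\operatorname{Pic}(X\times Y)$ is always injective, by restriction to $X\times y$ and $x\times Y$.

By the universal property of the Picard scheme, its cokernel is the group of morphisms $X\to\operatorname{Pic}^0Y$ modulo constants. By the universal property of the Albanese variety, this group is $\operatorname{Hom}(\operatorname{Alb}X,\operatorname{Pic}^0Y)$. Finally, $\operatorname{Alb}X$ is isogenous to $\operatorname{Pic}^0X$, and every morphism of abelian varieties is a translate of a homomorphism. So the cokernel vanishes exactly when every morphism $\operatorname{Pic}^0X\to\operatorname{Pic}^0Y$ is constant. ∎

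## 6. Rationality

The rationality statements of [EK] now follow, still without general pull-back maps. For a smooth connected curve $Q$, put $\zeta_Q(t)=\sum_d[\operatorname{Sym}^dQ]\,t^d$. Kapranov [Ka] proved that this series is rational when $Q$ is projective. Removing a point multiplies it by $1-t$, so it is rational for every $Q$.

**Corollary.**

1. *For a projective toric variety $X$, we have $MC_p(X)=\prod_O(1-t^{\beta_O})^{-1}$. Here $O$ runs over the $p$-dimensional orbits, and $\beta_O\in B_p(X)$ is the class of $\overline O$.*
2. *In Theorem A, if $\dim Q_i\le1$ for all $i$, then $MC_p(X)$ is rational for every $p$.*
3. *Let $Y_1,\dots,Y_r$ be smooth connected projective curves whose Jacobians satisfy $\operatorname{Hom}(J_i,J_j)=0$ for $i\ne j$. Then $MC_{r-1}(\prod_i Y_i)=\prod_i\zeta_{Y_i}(t_i)$, which is rational.*

*Proof.* (1) Partition $X$ into orbits. The set $P_i$ attached to $O$ consists of the multiples of $\overline O$ if $\dim O=p$, and is $\{0\}$ otherwise.

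(2) Refine the partition so that each $Q_i$ is a point or a smooth connected curve. Then $P_i$ is $\{0\}$ or the set of multiples of $\overline{X_i}$, except when $Q_i$ is a curve and the orbits in $X_i$ have dimension $p$.

In that case, let $\Gamma\subset Q_i\times X$ be the closure of the graph of $\pi_i$. It is flat over $Q_i$, and the complement of the graph in $\Gamma$ has dimension at most $p$. So for all but finitely many $q$, the cycle of the fibre $\Gamma_q$ is $\overline{\pi_i^{-1}(q)}$. Make the exceptional orbits into separate pieces.

By (F2), $q\mapsto\overline{\pi_i^{-1}(q)}$ is now a morphism from $Q_i$ to some $C_\beta$. Addition gives bijective morphisms $\operatorname{Sym}^dQ_i\to P_i\cap C_{d\beta}$. Hence $\langle P_i\rangle=\zeta_{Q_i}(t^\beta)$ by (F1), and every factor in Theorem A is rational.

(3) Apply Theorem B inductively, using $\operatorname{Pic}^0(Y_1\times\dots\times Y_j)=J_1\times\dots\times J_j$. ∎

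**Example** (from [EK]). Blow up $\mathbb P^2$ at $r$ points of a line. Let $\mathbb G_m$ act by fixing that line pointwise and fixing one further point $o$. The invariant irreducible curves are:

* the strict transform of the line, of class $\ell$;
* the exceptional curves, of classes $e_i$;
* the strict transforms of the lines joining $o$ to the $r$ points, of classes $f_i$;
* the other lines through $o$, all of one class $\beta$.

The last family is parametrized by $\mathbb P^1$ minus $r$ points, whose zeta function over $R$ is $(1-t)^{r-2}$. Therefore
$$MC_1=\frac{(1-t^{\beta})^{r-2}}{(1-t^{\ell})\prod_{i=1}^r(1-t^{e_i})(1-t^{f_i})}.$$
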